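\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{On the range of $d$ in the cluster generalization of Erd\H{o}s-Ko-Rado}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A $d$-cluster consists of $d$ sets of size $k$ that have no common point and cover at most $2k$ points. For $n\ge 2k$, the Erd\H{o}s-Ko-Rado bound $\binom{n-1}{k-1}$ is known to hold for $d$-cluster-free families in $\binom{[n]}{k}$ when $d\le k+1$. We show that it holds for all $d\le\kappa\frac kn\binom{2k}{k}$, where $\kappa$ is at least an absolute positive constant, equals $1$ for $n\le 4k$, and tends to $1$ as $n/k\to\infty$. For $n=o(4^k/k^{3/2})$ no factor larger than $1+o(1)$ is possible. We also show that $k+1$ is the exact limit when $n\ge 4^{(k+1)^2}$.
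\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom Xk$ for the family of $k$-subsets of $X$. Throughout, $k\ge2$ and $n\ge 2k$, and logarithms are natural. A family is a \emph{star} if some point, called a \emph{center}, lies in all of its members; in particular, the empty family is a star. A star is \emph{full} if it contains every $k$-set through its center. Our starting point is the theorem of Erd\H{o}s, Ko and Rado.

\begin{theorem}[\cite{ekr}]\label{ekr}
If no two members of $\FF\subset\binom{[n]}k$ are disjoint, then $|\FF|\le\binom{n-1}{k-1}$. For $n>2k$, only full stars attain this bound.
\end{theorem}

\noindent Mubayi \cite{3mub} proposed replacing the forbidden pair by the following configuration. We place no upper bound on the number of sets.

\begin{definition}
For $d\ge2$, a \emph{$d$-cluster} is a collection of $d$ distinct $k$-sets whose intersection is empty and whose union has at most $2k$ points. We let $D(n,k)$ be the largest integer $D$ such that, for each $2\le d\le D$, every $d$-cluster-free family in $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members.
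\end{definition}

\noindent Settling Mubayi's conjecture, Currier \cite{cur} proved that for $3\le d\le k$, every family in $\binom{[n]}{k}$ of size at least $\binom{n-1}{k-1}$ other than a full star contains a $d$-cluster. The restriction $d\le k$ is described there as necessary. However, F\"uredi and \"Ozkahya \cite{furozk} had proved the bound for $d=k+1$ (see also \cite{kup}), leaving open how far $d$ can go. To our knowledge, $D(n,k)\ge k+1$ is the best general estimate so far. Our main result shows that $d$ can be exponentially large in $k$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ for which the following holds. Put
$$\kappa=\begin{cases}1&\text{if } n\le 4k,\\ \max\{c,\ 1-C(k/n)^c\}&\text{if } n>4k.\end{cases}$$
Suppose that $\FF\subset\binom{[n]}k$ is not a star and that $|\FF|\ge\binom{n-1}{k-1}$. Then $\FF$ contains a $d$-cluster whenever
$$3\le d\le\max\left\{k+1,\ \left\lceil\kappa\,\frac{|\FF|}{\binom nk}\binom{2k}k\right\rceil\right\}.$$
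In particular, for $3\le d\le\lceil\kappa\frac kn\binom{2k}k\rceil$ the full stars are the only largest $d$-cluster-free families.
\end{theorem}

\noindent Apart from the factor $\kappa$, the second term in the maximum is the average number of members of $\FF$ inside a $2k$-set. Random families therefore give nearly matching upper bounds.

\begin{theorem}\label{sharp}
Let $\lambda=\frac kn\binom{2k}k$. Then
$$\max\{k+1,\ \kappa\lambda\}\le D(n,k)\le\left(\sqrt{\lambda+1}+\sqrt{2k\log n}\right)^2 .$$
If $n>4^{k+1}$, then also $D(n,k)\le\big\lceil k\log n/\log(n/4^{k+1})\big\rceil$.
\end{theorem}

\noindent Thus $D(n,k)=\Theta(\lambda)$ for all $n\le 4^k/k^{3/2}$. Moreover, as $k\to\infty$,
$$D(n,k)=(1+o(1))\frac kn\binom{2k}k$$
both when $n\le4k$ and when $n/k\to\infty$ with $n=o(4^k/k^{3/2})$. At the other end, $D(n,k)=\Theta(k)$ for $n\ge5^{k+1}$, and $D(n,k)=k+1$ for $n\ge4^{(k+1)^2}$. We also obtain the asymptotic extremal number beyond the threshold. Suppose that $n\le 4k$ or $n/k\to\infty$, and that $d\le\binom{2k}k$ satisfies $d/(k\log n)\to\infty$. Then the largest $d$-cluster-free family has size
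\begin{equation}\label{ex}
(1+o(1))\max\left\{\frac kn,\ \frac d{\binom{2k}k}\right\}\binom nk .
\end{equation}
We conjecture that Theorem \ref{main} holds with $\kappa=1$ for every $n$, but have not been able to prove this. When $n/k$ is a constant larger than $4$, our bounds on $D(n,k)$ differ by a constant factor. Between $n=4^k/k^{3/2}$ and $n=4^{k+o(k)}$ they place it only between $k+1$ and $O(k^2)$.

\medskip
\noindent Earlier work on clusters concerns $d\le k+1$. Three sets were treated by Frankl and F\"uredi \cite{franfur} for $n\ge k^2+3k$ and by Mubayi \cite{3mub} in general. Before \cite{cur}, larger $d$ had been handled for $n$ large in terms of $k$ \cite{4mub,rammub,furozk}, and for fixed $d$ with $k$ proportional to $n$ \cite{kevmub}. On fewer than $2k$ points the union condition is vacuous and Frankl's theorem \cite{frankl} applies, which is why we assume $n\ge2k$. More recently, Huang \cite{huang} proved the Erd\H{o}s-Chv\'atal simplex conjecture. Wu and Feng \cite{wufeng}, building on \cite{cur2}, proved the Keevash-Mubayi conjecture that the cluster can be taken to be a simplex. Currier, Gadalova and Ran \cite{cgr} obtained a vector space analogue of the cluster theorem for $d\le k+1$. A simplex of $k$-sets has at most $k+1$ members, so none of these results reaches the values of $d$ considered here.

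\medskip
\noindent Currier derived his theorem from a weighted inequality, whose case $d=2$ is due to Borg \cite{borg}. One step in our proof extends that inequality to large $d$.

\begin{theorem}\label{weighted}
Let $1\le t\le k-1$ and $s=2k-t$. Suppose that $\max\{k/n,(k/s)^{t+1}\}\le\theta\le1$ and $k+1\le d\le\theta\binom sk$. If $\FF^*\subset\FF\subset\binom{[n]}k$ and every $d$-cluster of $\FF$ lies in $\FF^*$, then
$$|\FF^*|+\frac1\theta|\FF\setminus\FF^*|\le\binom nk .$$
Equality requires that $\FF=\FF^*=\binom{[n]}k$, or that $\FF^*=\emptyset$ and $\FF$ is a full star.
\end{theorem}

\noindent The inequality in \cite{cur} has $\theta=k/n$ and $d\le k$. For fixed $n/k$ and large $k$, taking $t=\lceil\log_2(n/k)\rceil$ extends it to all $d\le(\frac12-o(1))(k/n)^2\binom{2k}k$.

\section{Proof of Theorem \ref{weighted}}

For $U\subset[n]$, let $\FF[U]=\{A\in\FF:A\subset U\}$ and $e(U)=|\FF[U]|$. We call $U$ \emph{good} if $|U|\le2k$ and $\FF[U]$ is not a star. The union of a cluster in $\FF$ is good, and there is a simple converse.

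\begin{proposition}\label{extract}
If $U$ is good and $k+1\le d\le e(U)$, then each $A\in\FF[U]$ belongs to a $d$-cluster of $\FF$.
\end{proposition}

\begin{proof}
For each point of $A$, take a member of $\FF[U]$ avoiding it. With $A$, this gives at most $k+1$ sets with no common point. Add further members of $\FF[U]$ until there are $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Put $\FF^-=\FF\setminus\FF^*$, and give each $s$-set $S$ the charge
$$w(S)=\frac{|\FF^*[S]|+|\FF^-[S]|/\theta}{\binom sk}-1 .$$
We must show that the total charge is at most $0$. Call $S$ \emph{rich} if $\FF^-[S]\ne\emptyset$ and $w(S)\ge0$. Only rich sets can have positive charge.

Let $S$ be rich. Then $e(S)\ge\theta\binom sk\ge d$, so by Proposition \ref{extract} no good set contains $S$. In particular $\FF[S]$ is a star. It has at most $t$ centers, since $t+1$ centers would give $e(S)<(k/s)^{t+1}\binom sk$. If each center were avoided by a member of $\FF$ with at most one point outside $S$, then adding these points to $S$ would give a good set. Hence there is a center $y$ that lies in every $B\in\FF$ with $|B\setminus S|\le1$.

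The $n-s$ sets $(S\setminus\{y\})\cup\{v\}$ with $v\notin S$ therefore contain no member of $\FF$, and have charge $-1$. Let $S$ divide its charge equally among them. Since $e(S)\le\frac ks\binom sk$ and $1/\theta\le n/k$, we have $w(S)\le n/s-1$, so each gift is at most $1/s$. A set receives at most one gift through each of its $s$ subsets of size $s-1$, because the giver is the only $s$-set through that subset which contains a member of $\FF$. Thus all final charges are at most $0$.

Now suppose that equality holds, so that all final charges are $0$. If $\FF^-=\emptyset$, then $\FF=\FF^*=\binom{[n]}k$. Otherwise, consider any $S$ with $\FF^-[S]\neq\emptyset$. It receives nothing, so it is rich, and its gifts must equal $1/s$. This forces $\FF[S]=\FF^-[S]$ to be the full star on $S$ centered at its point $y$. Exchange any point of $S\setminus\{y\}$ for a point outside $S$. The new set still contains a member of $\FF^-$, and all members of $\FF$ in it contain $y$, so it has the same property with the same center. Repeating this, we reach every $s$-set through $y$. Hence $\FF=\FF^-$ is the full star at $y$.
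\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\FF$ satisfies the hypotheses of Theorem \ref{main}, and $f$ is its indicator function. The \emph{density} of a family of $a$-subsets of a ground set is the proportion of all $a$-subsets that it contains. We put
$$p=\frac kn,\qquad L=\log\frac1p,\qquad N=\binom{2k}k,\qquad \mu=\frac{|\FF|}{\binom nk}\ge p,\qquad\Lambda=\mu N .$$
By Currier's theorem and Proposition \ref{extract}, it is enough to find a good set $U$ with $e(U)\ge\max\{k+1,\kappa\Lambda\}$.

We begin with the bound of F\"uredi and \"Ozkahya \cite{furozk}. We include a proof because we need the case of equality. The counting is as in \cite{cur}, and the final step also appears in \cite{huang,wufeng}.

\begin{proposition}\label{kplus}
Some good set $U$ has $e(U)\ge k+1$.
\end{proposition}

\begin{proof}
Suppose not. If every $(k-1)$-subset of some $A\in\FF$ lay in a second member, then $A$ and these $k$ members would form a $(k+1)$-cluster. So each $A\in\FF$ has a $(k-1)$-subset $P_A$ lying in no other member. Each $P_A$ lies in $n-k$ non-members, whence $(n-k)|\FF|\le k\big(\binom nk-|\FF|\big)$. As $\mu\ge p$, equality holds. Thus every $(k-1)$-subset of a non-member is one of the sets $P_A$.

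Let $A\in\FF$ and $P_A=A\setminus\{x\}$. Take $u\in P_A$ and $v\notin A$, and put $A'=(A\setminus\{u\})\cup\{v\}$. The set $A\setminus\{u\}$ is not of the form $P_B$, so $A'\in\FF$. The set $A'\setminus\{x\}$ lies in the non-member $P_A\cup\{v\}$, so it equals $P_{A'}$. Iterating, $\FF$ contains the full star at $x$. It then equals this star, a contradiction.
\end{proof}

\noindent For $n\le4k$, a more careful redistribution of charge loses nothing.

\begin{proposition}\label{exact}
If $n\le4k$, then some good set $U$ has $e(U)\ge\Lambda$.
\end{proposition}

\begin{proof}
For $n=2k$, take $U=[n]$. Let $n>2k$ and suppose there is no such set. Give each $2k$-set $Z$ the charge $e(Z)$. The average charge is $\Lambda\ge pN\ge N/4$.

Suppose $e(Z)>\Lambda$. Then $\FF[Z]$ is a star, so $e(Z)\le N/2$. Choose a center $x$ and put $I=Z\setminus\{x\}$, so that $e(I)=0$. We claim that
\begin{equation}\label{pair}
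e(Z)+e(I\cup\{x'\})\le2\Lambda\qquad\text{for all }x'\notin Z .
\end{equation}
Suppose this fails for $x'$. Each member counted on the left avoids $k$ of the $2k-1$ points of $I$. So for some $u\in I$, the family $\GG$ of those members which avoid $u$ satisfies
$$|\GG|>\frac{2k}{2k-1}\Lambda\ge\frac{kN}{2(2k-1)}=\binom{2k-2}{k-1}.$$
Each member of $\GG$ contains exactly one of $x,x'$. Hence each of these two points lies in at most $\binom{2k-2}{k-1}$ members of $\GG$, and each point of $I\setminus\{u\}$ lies in at most $2\binom{2k-3}{k-2}=\binom{2k-2}{k-1}$. So $(I\setminus\{u\})\cup\{x,x'\}$ is good and contains more than $\Lambda$ members. This contradiction proves \eqref{pair}.

Let each such $Z$ divide its excess $e(Z)-\Lambda$ equally among the $n-2k$ sets $Z'=I\cup\{x'\}$. By \eqref{pair}, a receiver $Z'$ has $e(Z')<\Lambda$ and gets at most one gift through each $I$. Each gift is at most
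$$\frac{\Lambda-e(Z')}{n-2k},\qquad\text{and also at most}\qquad\frac{N/2-\Lambda}{n-2k}\le\frac\Lambda{2k}.$$
We check that $Z'$ ends with charge at most $\Lambda$. If $e(Z')=0$, this follows from the second bound. Otherwise $\FF[Z']$ has $r$ centers for some $1\le r\le k$, and $Z'$ gets at most $r$ gifts. If $r\le n-2k$, the first bound suffices. If $r\ge3$, then $e(Z')\le N/8\le\Lambda/2$, and the gifts total at most $\Lambda/2$. In the remaining case $r=2$ and $n=2k+1$. Then the gifts total at most $\Lambda/k$, while
$$e(Z')\le\binom{2k-2}{k-2}=\frac{k-1}{4k-2}N\le\frac{k-1}{2k+1}N\le\Big(1-\frac1k\Big)\Lambda .$$

All final charges are thus at most $\Lambda$, and so they all equal $\Lambda$. A good $2k$-set would start below $\Lambda$ and receive nothing, so there is none. Then no two members of $\FF$ are disjoint, and $\FF$ is a star by Theorem \ref{ekr}, a contradiction.
\end{proof}

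\noindent Theorem \ref{weighted} will cover the case where $p$ is bounded below, so the main task is to treat small $p$. We use some standard facts about the Johnson scheme (see \cite{filmus,godmea}). For $a\le m/2$, equip the functions on $\binom{[m]}a$ with the inner product $\E[gg']$. Each $g$ has an orthogonal decomposition $g_0+\dots+g_a$ into \emph{levels}. Level $i$ is spanned by the functions $\chi(A)=\prod_{j=1}^i(1_{x_j\in A}-1_{y_j\in A})$, where $x_1,y_1,\dots,x_i,y_i$ are distinct. Each operator below acts as a scalar on each level.
\begin{enumerate}
\item[(S1)] Averaging over the $a$-sets disjoint from $A$ has eigenvalue $(-1)^i\prod_{j=0}^{i-1}\frac{a-j}{m-a-j}$ on level $i$.
\item[(S2)] Let $a\le b\le m/2$. Consider moving from an $a$-set to a random $b$-superset and back to a random $a$-subset, or from a $b$-set down to an $a$-set and back up. Both operators are positive semidefinite, with eigenvalue $\prod_{j=0}^{i-1}\frac{(a-j)(m-b-j)}{(b-j)(m-a-j)}$ on level $i\le a$.
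\item[(S3)] Averaging over the $a$-sets $A'$ with $|A\setminus A'|=r$ has an eigenvalue of absolute value at most $(1-r/a)^i+r/(m-a)$ on level $i$.
\end{enumerate}
To verify (S3), apply the operator to $\chi$ at a set $A$ containing every $x_j$ and no $y_j$. The probability that no $x_j$ is removed is at most $(1-r/a)^i$. Otherwise $\chi(A')\neq0$ requires the partner of the first removed $x_j$ to be added, which has conditional probability $r/(m-a)$.

We have $\sum_i\|f_i\|^2=\mu$. The proof splits according to the size of
$$\omega=\frac1\mu\sum_{i=0}^k0.9^i\|f_i\|^2 .$$
Fix a constant $q\ge1$ so large that
\begin{equation}\label{qdef}
q(1-K^{-1/q})\ge\frac{1.01}{1.015}\log K\qquad\text{for }K\in\{3.4,\ 15\},
\end{equation}
and put $\gamma=10^{-6}/q$. From now on, ``$p$ is small'' means that $p$ is below a suitable absolute constant. If $p$ is small and $L\le1.4k$, then $k$ is large.

When $\omega$ is small, we count pairs of disjoint members together with a third member in their union. The argument is an approximate form of the classical inequality for walks of length three \cite{awm,blaroy}.

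\begin{proposition}\label{paths}
Let $p$ be small. Suppose either that $\mu\ge p^{1-\gamma}$, or that $L\le1.4k$ and $\omega\le p^\gamma$. Then there are disjoint $A,B\in\FF$ with $e(A\cup B)\ge(1-32p^{\gamma/5})\Lambda$.
\end{proposition}

\begin{proof}
Put $\tau=2p^{\gamma/5}$ and fix integers $a,b\ge0$ with $a+b=k$. Under the second hypothesis, assume also that $a,b\ge k/3$. Partition $[n]$ at random into $V_1,V_2$ with $|V_1|=\lfloor n/2\rfloor$. Choose random disjoint $a$-sets $P,P'\subset V_1$ and, independently, random disjoint $b$-sets $Q,Q'\subset V_2$. Put
$$A=P\cup Q',\qquad B=P'\cup Q,\qquad X=P\cup Q .$$
Then $(A,B)$ is a uniform pair of disjoint $k$-sets, and $X$ is a uniform $k$-subset of $A\cup B$ subject to $|X\cap A|=a$. Define
\begin{align*}
u&=\E[f(A)\mid V_1,P,Q],&\bar u&=\E[f(X)\mid V_1,P],\\
v&=\E[f(B)\mid V_1,P,Q],&\bar v&=\E[f(X)\mid V_1,Q].
\end{align*}
By conditional independence, $\E[f(A)f(B)f(X)]=\E[f(X)uv]$. We claim that
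\begin{equation}\label{error}
\E(u-\bar u)^2\le\tau^5\mu^3\qquad\text{and}\qquad\E(v-\bar v)^2\le\tau^5\mu^3 .
\end{equation}
The two proofs are the same, so we give the first. For fixed $V_1$ and $P$, let $g(Q)=f(P\cup Q)$, a function on $\binom{V_2}b$. Then $\E\|g\|^2=\mu$ and $b/(|V_2|-b)\le3p$. By (S1), $\E(u-\bar u)^2\le9p^2\mu$, which proves \eqref{error} if $\mu\ge p^{1-\gamma}$. Under the second hypothesis we use (S1) in the sharper form
\begin{equation}\label{levelone}
\E(u-\bar u)^2\le9p^2\,\E\|g_1\|^2+81p^4\mu .
\end{equation}
Form $Q''$ by keeping $\lceil b/2\rceil$ random points of $Q$ and extending them to a random $b$-subset of $V_2$. By (S2) this operation has eigenvalue at least $1/3$ on level $1$, so
$$\E\|g_1\|^2\le3\,\E[f(P\cup Q)f(P\cup Q'')].$$
At least $k/7$ points of $Q$ are dropped, and the expected number that return is at most $3pk$. By Markov's inequality, $r=|Q\setminus Q''|$ is less than $k/10$ with probability at most $70p$. Given $r$, the pair $(P\cup Q,P\cup Q'')$ is uniform among pairs of $k$-sets meeting in $k-r$ points. The conditional expectation of $f(P\cup Q)f(P\cup Q'')$ is therefore always at most $\mu$, and by (S3) it is at most $(\omega+2p)\mu$ when $r\ge k/10$. Thus $\E\|g_1\|^2\le3(\omega+72p)\mu$. Since $\omega\le p^\gamma$ and $p\le\mu$, the right side of \eqref{levelone} is at most $32p^\gamma\mu^3$. This proves \eqref{error}.

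Let $\Pr'$ and $\E'$ denote probability and expectation conditioned on $X\in\FF$. Then $\E'[\mu/\bar u]=\Pr[\bar u>0]\le1$, and likewise $\E'[\mu/\bar v]\le1$. Let $G$ be the event that $\bar u,\bar v\ge\tau\mu$ and $|u-\bar u|,|v-\bar v|\le\tau^2\mu$. Markov's inequality and \eqref{error} give $\Pr'[G]\ge1-4\tau$. By H\"older's inequality,
$$(1-4\tau)^3\le\E'\Big[1_G\frac{\bar u\bar v}{\mu^2}\Big]\,\E'\Big[\frac\mu{\bar u}\Big]\,\E'\Big[\frac\mu{\bar v}\Big]\le\E'\Big[1_G\frac{\bar u\bar v}{\mu^2}\Big].$$
On $G$ we have $uv\ge(1-\tau)^2\bar u\bar v$, and so
$$\E[f(A)f(B)f(X)]=\mu\,\E'[uv]\ge(1-14\tau)\mu^3 .$$

Now average over $a$ with weights $\binom ka^2/N$, which makes $X$ a uniform $k$-subset of $A\cup B$. Under the second hypothesis, Hoeffding's inequality \cite{hoef} shows that the excluded values of $a$ have total weight at most $2e^{-k/18}\le2p^{1/26}\le\tau$. In both cases, then,
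$$\E[f(A)f(B)\,e(A\cup B)]\ge(1-15\tau)\mu^3N .$$
On the other hand, (S1) gives $\E[f(A)f(B)]\le\mu^2+2p^2\mu\le(1+\tau)\mu^2$. Hence some disjoint $A,B\in\FF$ have $e(A\cup B)\ge(1-16\tau)\Lambda$.
\end{proof}

\noindent When $\omega$ is large we will show that $\FF$ is a star unless it has a suitable good set. For this we need a concentration inequality, which we prove by Talagrand's induction on coordinates \cite{tal}. Let $\Omega$ be a finite set and let $*\notin\Omega$ be a blank symbol. For $z\in(\Omega\cup\{*\})^m$ and $\cA\subset\Omega^m$, put
$$\Delta(z,\cA)=\min_{a\in\cA}|\{i: z_i\notin\{*,a_i\}\}| .$$

\begin{proposition}\label{conc}
Let the coordinates of $z$ be independent, each blank with probability $1-\rho$ and otherwise uniform in $\Omega$. Let $K>1$, let $w\ge\max\big\{1,\frac{\rho(K-1)}{q(1-K^{-1/q})}\big\}$, and put $M=we^{1/w-1}$. If $|\cA|=\alpha|\Omega|^m>0$, then
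$$\E K^{\Delta(z,\cA)}\le M^m\alpha^{-q}.$$
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $z=(z',z_m)$. For $y\in\Omega$ let $\cA_y=\{a:(a,y)\in\cA\}$, and let $\cA'=\bigcup_y\cA_y$. Let $\alpha'=|\cA'|/|\Omega|^{m-1}$ and $\xi_y=|\cA_y|/|\cA'|$, so that $\E_y\xi_y=\alpha/\alpha'$. If $z_m$ is blank, then $\Delta(z,\cA)=\Delta(z',\cA')$. If $z_m=y$, then $\Delta(z,\cA)\le\min\{\Delta(z',\cA_y),1+\Delta(z',\cA')\}$. By induction, with $0^{-q}=\infty$,
$$\E K^{\Delta(z,\cA)}\le M^{m-1}(\alpha')^{-q}\Big(1-\rho+\rho\,\E_y\min\{\xi_y^{-q},K\}\Big).$$
Convexity of $\xi^{-q}$ on $[K^{-1/q},1]$ shows that $\min\{\xi^{-q},K\}\le1+\frac{(K-1)(1-\xi)}{1-K^{-1/q}}$ for all $\xi\in[0,1]$. So with $\sigma=q(1-\alpha/\alpha')$, the last factor above is at most
$$1+w\sigma\le we^{\sigma+1/w-1}=Me^\sigma\le M(\alpha'/\alpha)^q .$$
This completes the induction.
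\end{proof}

\noindent We transfer this to sets, with parameters chosen for our application. What matters below is that the exponent in (b) is less than $1$, while the exponent in (c) is greater than $1$.

\begin{proposition}\label{cover}
Let $p$ be small, let $L\le1.4k$, and put $h=\lceil221\gamma L\rceil$. There are integers $j,s\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $s\ge1.1k$ and $s+j+2h+2=2k$.
\item[(b)] $\binom sk\ge p^{0.99}N$.
\item[(c)] Let $|\Omega|\in\{n-1,n\}$, and let $\II\subset\binom\Omega{s-1}$ and $\BB\subset\binom\Omega k$ have densities $\alpha>0$ and $\beta$. If $|B\setminus I|>j$ for all $B\in\BB$ and $I\in\II$, then $\beta\le2\alpha^{-q}p^{1.03}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell=L/k$, and choose $x,K,w$ from the following table.
$$\begin{array}{c|ccc}
&x&K&w\\\hline
0<\ell\le0.7&\ell&3.4&2/(2-x)\\
0.7<\ell\le1&0.7&15&5.25/(2-x)\\
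1<\ell\le1.4&0.85&15&5.25/(2-x)
\end{array}$$
Let $j=\lfloor xk\rfloor$ and $s=2k-j-2h-2$. Since $p$ is small, $\gamma L\ge1$, and so
\begin{equation}\label{size}
0\le(2-x)k-(s-1)\le450\gamma L\le0.001k .
\end{equation}
This gives (a).

For (b), let $\Phi(x)=\int_0^x\log\frac{2-y}{1-y}\,dy=2\log2-(2-x)\log(2-x)+(1-x)\log(1-x)$. This function is convex, with $\Phi(0)=0$, $\Phi(0.7)<0.685$ and $\Phi(0.85)<0.95$. Hence $\Phi(x)\le0.98\ell$ in each row of the table. The integrand is increasing and is at most $\log11$ on $[0,0.9]$. By \eqref{size},
$$\log\frac N{\binom sk}=\sum_{i=0}^{2k-s-1}\log\frac{2k-i}{k-i}\le k\Phi(x)+450\gamma L\log11\le0.99L .$$

For (c), we apply Proposition \ref{conc} with $m=s-1$ and $\rho=1.01/(2-x)$. Our choice of $w$ is allowed by \eqref{qdef}, since $1.015(K-1)/\log K$ is less than $2$ for $K=3.4$ and less than $5.25$ for $K=15$. Let $\cA$ consist of the sequences whose entries all lie in one member of $\II$. Extending the entries of a random sequence to a random $(s-1)$-set shows that $|\cA|\ge\alpha|\Omega|^m$.

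By \eqref{size}, the number of non-blank coordinates of $z$ is binomial with mean at least $1.005k$. The expected number of pairs of equal non-blank coordinates is at most $3pk$. As $k$ is large and $p$ is small, $z$ has at least $k$ distinct non-blank entries with probability at least $1/2$. By symmetry, its entries therefore include a member of $\BB$ with probability at least $\beta/2$. In that event $\Delta(z,\cA)\ge j+1\ge xk$. Since $M\ge1$, Markov's inequality gives
$$\beta\le2\alpha^{-q}e^{-Rk},\qquad\text{where}\quad R=x\log K-(2-x)\Big(\log w+\frac1w-1\Big).$$
In the first row, the inequality $-\log(1-y)-y\le\frac{y^2}{2(1-y)}$ with $y=x/2$ gives $R\ge x\log3.4-x^2/4\ge1.03\ell$. Direct evaluation gives $R>1.05$ in the second row and $R>1.45$ in the third. So $R\ge1.03\ell$ in all cases, which proves (c).
\end{proof}

\begin{proposition}\label{structured}
Let $p$ be small, and suppose that $L\le1.4k$, $\mu\le p^{1-\gamma}$ and $\omega\ge p^\gamma$. Then some good set $U$ has $e(U)\ge\Lambda$.
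\end{proposition}

\begin{proof}
Suppose not. Take $h,j,s$ from Proposition \ref{cover} and put $\varepsilon=p^{21\gamma}$. By (b), $\varepsilon\binom sk\ge p^{1-\gamma}N\ge\Lambda$. Let $\HH$ be the family of $s$-sets $S$ with $e(S)\ge\varepsilon\binom sk$. Then no member of $\HH$ is contained in a good set.

\medskip\noindent\emph{Step 1: $\HH$ has density at least $\varepsilon p$.}
The factors of $\prod_{i=0}^{k-1}\frac{k-i}{2k-i}=1/N\ge4^{-k}$ are decreasing, so the first $i$ of them have product at least $4^{-i}$. The eigenvalue in (S2) for $(a,b,m)=(k,s,n)$ is therefore at least $4^{-i}2^{-i}\ge0.9^{20i}$ on level $i$. Let $\varphi=e(S)/\binom sk$ for a random $s$-set $S$. Then $\E\varphi=\mu$, and by Jensen's inequality
$$\E\varphi^2\ge\sum_i0.9^{20i}\|f_i\|^2\ge\mu\omega^{20}\ge2\varepsilon\mu .$$
Since $\varphi^2\le1_{S\in\HH}+\varepsilon\varphi$, the density of $\HH$ is at least $\varepsilon\mu\ge\varepsilon p$.

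\medskip\noindent\emph{Step 2: local centers.}
For $S\in\HH$, call $y\in S$ \emph{locked} if it lies in every $B\in\FF$ with $|B\setminus S|\le2$. We claim that every $B\in\FF$ with $|B\setminus S|\le j+2$ contains a locked point of $S$. The star $\FF[S]$ has at most $h$ centers, since $r$ centers imply $\varepsilon\le(k/s)^r\le1.1^{-r}$. For each center that is not locked, take a member of $\FF$ which avoids it and has at most two points outside $S$. Let $U$ be the union of $S$, $B$ and these members. By (a), $|U|\le2k$, so $\FF[U]$ has a center. This center is locked and lies in $B$, as claimed.

In particular, every $S\in\HH$ has a locked point. If $S$ has two locked points $y,y'$, then $S$ is the only member of $\HH$ containing $S\setminus\{y,y'\}$. So there are at most $\binom n{s-2}\le9p^2\binom ns$ such sets. The sets in $\HH$ with exactly one locked point thus have density at least $\varepsilon p/2$.

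Let $\II_y$ consist of the sets $S\setminus\{y\}$, where $S\in\HH$ has $y$ as its only locked point. As before, $S\setminus\{y\}$ determines $S$. So the families $\II_y$ are pairwise disjoint, and their union has density at least $\frac{\varepsilon p}2\cdot\frac{n-s+1}s\ge\varepsilon/8$. By the claim,
\begin{equation}\label{lock}
\text{if $I\in\II_y$, $B\in\FF$ and $|B\setminus I|\le j+2$, then $y\in B$.}
\end{equation}

\noindent\emph{Step 3: one point lies in almost all members.}
Say that a $k$-set $B$ is \emph{near} a family $\II$ of $(s-1)$-sets if $|B\setminus I|\le j$ for some $I\in\II$. By (c), if $\II$ has density at least $\varepsilon/24$, then the $k$-sets not near $\II$ have density at most $2(24/\varepsilon)^qp^{1.03}\le p^{1.01}$.

Suppose that every $\II_y$ has density less than $\varepsilon/24$. Then for some $Y\subset[n]$, both $\bigcup_{y\in Y}\II_y$ and $\bigcup_{y\notin Y}\II_y$ have density at least $\varepsilon/24$. If $A\in\FF$ is near both unions, then it is near $\II_y$ and $\II_{y'}$ for some $y\ne y'$. By \eqref{lock}, $A$ contains $y$ and $y'$, and so does every member of $\FF$ containing $A\setminus\{y,y'\}$. Thus $A$ is the only such member, and there are at most $\binom n{k-2}\le4p^2\binom nk$ sets $A$ of this kind. It follows that $\mu\le2p^{1.01}+4p^2<p$, which is false.

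Hence some $\II_z$ has density at least $\varepsilon/24$. By \eqref{lock}, the family $\BB=\{B\in\FF:z\notin B\}$ has size $\delta\binom{n-1}{k-1}$ for some $\delta\le p^{0.01}$. Since $\FF$ is not a star, $\delta>0$.

\medskip\noindent\emph{Step 4: the remaining members.}
We now take densities in $\Omega=[n]\setminus\{z\}$, where $\BB$ has density at least $\delta p$. As $|\FF|\ge\binom{n-1}{k-1}$, the family $\GG=\{A\setminus\{z\}:z\in A\in\FF\}$ has density at least $1-\delta$. Let $\II$ consist of the sets $I\in\binom\Omega{s-1}$ in which $\GG$ has density greater than $0.95$. By Markov's inequality, $\II$ has density at least $1-20\delta$.

Let $I\in\II$. Then $I\cup\{z\}\in\HH$. Since $\frac{k-1}{s-1}<0.95$, the only center of $\FF[I\cup\{z\}]$ is $z$. Hence $|B\setminus I|>j$ for every $B\in\BB$, as otherwise $I\cup\{z\}\cup B$ would be good.

Finally, take $r=\lfloor1/(40\delta)\rfloor\ge1/(80\delta)$ independent random permutations $\pi_1,\dots,\pi_r$ of $\Omega$. The family $\bigcap_i\pi_i(\II)$ always has density at least $1/2$. The family $\bigcup_i\pi_i(\BB)$ has expected density at least $1-(1-\delta p)^r\ge p/160$. These two families always satisfy the hypothesis of (c). Therefore $p/160\le2^{q+1}p^{1.03}$, which is false for small $p$.
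\end{proof}

\noindent It remains to put the cases together.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p_0>0$ such that Propositions \ref{paths}, \ref{cover} and \ref{structured} hold for $p\le p_0$, and such that $32p_0^{\gamma/5}\le1/2$. Fix an integer $t\ge1$ with $(2/3)^{t+1}\le p_0$. Put $c=\min\{\gamma/5,16^{-t}\}$ and $C=\max\{32,p_0^{-c}\}$. By Propositions \ref{kplus} and \ref{exact}, we may assume that $n>4k$ and $\kappa\Lambda>k+1$. We must find a good set $U$ with $e(U)\ge\kappa\Lambda$.

Suppose first that $p>p_0$, so that $\kappa=c$. From $1<c\Lambda\le16^{-t}4^k$ we get $k\ge2t$. With $s=2k-t$, this gives $k/s\le2/3$ and $\binom sk\ge3^{-t}N$. Hence $d=\lfloor\mu\binom sk\rfloor$ satisfies $d\ge c\Lambda>k+1$. If $\FF$ were $d$-cluster-free, then Theorem \ref{weighted} would hold with equality for $\theta=\mu$ and $\FF^*=\emptyset$, making $\FF$ a star. So $\FF$ has a $d$-cluster, and we take $U$ to be its union.

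Now suppose that $p\le p_0$, so that $\kappa\le1-32p^{\gamma/5}$. If $\mu\ge p^{1-\gamma}$, we take the set $A\cup B$ from Proposition \ref{paths}. Otherwise $1<\Lambda\le p^{1-\gamma}4^k$, and so $L\le1.4k$. Then Proposition \ref{paths} applies if $\omega\le p^\gamma$, and Proposition \ref{structured} applies if $\omega>p^\gamma$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The lower bound follows from Theorems \ref{ekr} and \ref{main}. For the upper bounds, we construct families with fewer than $d$ members in every $2k$-set. Such families are $d$-cluster-free.

Let $\FF$ be a uniformly random family of a given size. Put $\Lambda=|\FF|N/\binom nk$, where $N=\binom{2k}k$, and put $T=2k\log n$. For a fixed $2k$-set $Z$, the number $e(Z)$ is hypergeometric with mean $\Lambda$. Hence
$$\Pr[e(Z)\ge\Lambda+y]\le\exp\Big(-\frac{y^2}{2(\Lambda+y/3)}\Big)$$
for $y>0$; see \cite[Theorems 2.1 and 2.10]{jlr}. For $y=2\sqrt{\Lambda T}+T$ this is at most $e^{-T}<1/\binom n{2k}$. So some family of the given size has $e(Z)<(\sqrt\Lambda+\sqrt T)^2$ for every $Z$. Taking $|\FF|=\binom{n-1}{k-1}+1$ gives $\Lambda\le\lambda+1$, and proves the first upper bound. When $d/T\to\infty$ and $d\le N$, the same construction gives $d$-cluster-free families with $\Lambda=(1-o(1))d$. Together with the full star and Theorem \ref{main}, this proves \eqref{ex}.

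For the second upper bound we use the deletion argument of Brown, Erd\H{o}s and S\'os \cite{bes}. Let $n>4^{k+1}$ and $r=\lceil k\log n/\log(n/4^{k+1})\rceil$, so that $r\ge k$. Select each $k$-set independently with probability $3k/n$. Then delete every selected set that lies in a $2k$-set with $r$ other selected sets. Since $N\le\frac38\cdot4^k$, a selected set is deleted with conditional probability at most
$$\binom{n-k}k\binom Nr\Big(\frac{3k}n\Big)^r\le\frac{n^k}2\Big(\frac{3eN}n\Big)^r\le\frac{n^k}2\Big(\frac{4^{k+1}}n\Big)^r\le\frac12 .$$
The surviving family is $(r+1)$-cluster-free and has expected size at least $\frac32\binom{n-1}{k-1}$. Hence $D(n,k)\le r$. \qed

\end{document}
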